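\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Generalized Morse potential: an elementary derivation of the
satellite algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Del Sol Mesa, Quesne and Smirnov showed that the bound states of the
generalized Morse potential (GMP) are linked by an $so(2,2)$ algebra that
changes both the potential and the energy, and they found its matrix elements
between normalized states. We give a short, self-contained proof for all
positive values of the potential parameters. The generators multiply a
$2\times2$ matrix on the left or on the right, which gives all the commutators.
Their action on wave functions is read off from the first term of a power
series. The matrix elements then follow from an integration by parts and the
Hellmann--Feynman relation, without evaluating any normalization integral. We
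use no classification of representations, contiguous relations or
supersymmetric partners.
\end{abstract}

\noindent Short title: Satellite algebra of the GMP

\noindent PACS: 03.65.Fd, 03.65.Ge

\section{Introduction}

The ladder operators of the factorization method~\cite{infeld}, of potential
algebras~\cite{alhassid,barut} and of supersymmetric quantum mechanics
(SUSYQM)~\cite{gendenshtein} move a wave function from one potential to another
at fixed energy. Del Sol Mesa, Quesne and Smirnov~\cite{dqs} found ladders of a
different kind for the generalized Morse potential (GMP) of Deng and
Fan~\cite{deng},
\begin{equation}
  V(r)=D\left(1-\frac{b}{e^{ar}-1}\right)^2 \qquad r>0 \qquad D,a,b>0.
  \label{eq:V}
\end{equation}
Their result has four parts.
\begin{itemize}
\item[(i)] The energies and normalized bound states are given by
eqs.~(\ref{eq:E})--(\ref{eq:N}).
\item[(ii)] The six operators~(\ref{eq:gen}) generate
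$so(2,2)\simeq su(1,1)\oplus su(1,1)$. On the bound states, extended by two
auxiliary variables, both Casimir operators equal $2\mu Db^2/(a\hbar)^2$, where
$\mu$ is the reduced mass.
\item[(iii)] The generators act on the normalized states according to
eqs.~(\ref{eq:Gfinal}) and~(\ref{eq:Mfinal}).
\item[(iv)] The states so connected belong to different GMPs, called
\emph{satellite potentials}, with parameters~(\ref{eq:sat}). The conserved
quantity is $Db^2/a^2$ rather than the energy.
\end{itemize}

In~\cite{dqs}, the problem is first mapped onto the Laplace equation on a
hyperboloid and onto the P\"oschl--Teller equation, whose generators are taken
from~\cite{barut}. Their action is calculated with hypergeometric identities.
It is then combined with a normalization coefficient, for which a separate
SUSYQM recursion is needed.

The closest later work, and the most direct construction known to us, is that
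of Del Sol Mesa and Quesne~\cite{dq}. They obtain the generators by converting
a type~E factorization into one of type~A. They also observe that exchanging
the auxiliary variables exchanges the two $su(1,1)$ algebras, that the Casimir
equation is the Schr\"odinger equation, and that a change of norm is
responsible for the lack of unitarity. We shall prove and use these three
observations. Part~(iii) is not rederived in~\cite{dq}, and its Rosen--Morse
analogue is again obtained from hypergeometric identities and a known
normalization coefficient~\cite{nieto}. Satellites of Natanzon potentials are
studied in~\cite{codriansky}, and a compact counterpart of the algebra is built
from Jacobi polynomial identities in~\cite{celeghini}. The normalization has
also been treated through a closed integral formula~\cite{hamzavi} and through
a double sum~\cite{quesne}.

Our purpose is to prove (i)--(iv) with less machinery. The main saving is that
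(iii) does not require the norm of any state. In terms of
$y=(e^{ar}-1)^{-1}$, the raising and lowering operators are mutually adjoint
for the measure $dy$, and this fixes their matrix elements for that measure. To
return to the physical measure we need only the \emph{ratio} of the two norms,
which is given by a derivative of the energy.

The tools are classical. Left and right translations on $SU(1,1)$, and their
use for special functions, are found in~\cite{bargmann,vilenkin,miller}.
Terminating ladders and normalization by adjointness come
from~\cite{infeld}. The Hellmann--Feynman relation~\cite{feynman} is applied as
in the textbook calculation of $\langle r^{-2}\rangle$ for hydrogen; it is also
used to pass from Sturmian to physical normalization, for instance
in~\cite{szmytkowski}. What we contribute is their combination into a short
proof. Beyond calculus, we assume only the local theorem of Frobenius, recalled
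in section~2, and, in the appendix, Euler's beta integral.

Section~2 determines the bound states, section~3 proves~(ii), and section~4
proves (iii) and~(iv). Section~5 contains some final comments. The closed form
of the normalization coefficient is a by-product, derived in the appendix.

\section{The generalized Morse potential and its bound states}

With $x=ar$, $y=(e^x-1)^{-1}$, $k=2\mu D/(a\hbar)^2$ and
$\epsilon=2\mu E/(a\hbar)^2$, the Schr\"odinger equation is
$-\psi_{xx}+k(1-by)^2\psi=\epsilon\psi$. Let us put
\begin{equation}
  s=\sqrt{y(1+y)} \qquad \lambda=kb^2=l(l-1) \qquad K=kb(b+2) \qquad
  \alpha^2=k-\epsilon
\end{equation}
where $l>1$. Then $dy/dx=-s^2$, and the equation becomes
\begin{equation}
  \psi_{xx}=\left(\alpha^2-Ky+\lambda s^2\right)\psi. \label{eq:S}
\end{equation}
A bound state is a nonzero solution, with real $\epsilon$, that is square
integrable in $x$ and vanishes at $x=0$.

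Recall the theorem of Frobenius~\cite[chapter~4]{coddington}. At a regular
singular point $t=0$ with exponents $\sigma_1$, $\sigma_2$, where
$\operatorname{Re}\sigma_1\ge\operatorname{Re}\sigma_2$, one solution is
$t^{\sigma_1}$ times a convergent power series starting with~1. A second one is
asymptotic to $t^{\sigma_2}$, or to $t^{\sigma_1}\log t$ if the exponents
coincide. For eq.~(\ref{eq:S}), the leading powers are $y^{\pm\alpha}$ at
$y=0$, and $y^{-l}$, $y^{l-1}$ at $y=\infty$. Since $|dx|=dy/s^2$, no nonzero
solution is square integrable if $\alpha^2\le0$. We may therefore take
$\alpha>0$, and a nonzero solution is a bound state if and only if
\begin{equation}
  y^{-\alpha}\psi \text{ is analytic at } y=0 \quad\text{and}\quad
  y^{l}\psi \text{ is analytic at } y=\infty. \label{eq:bc}
\end{equation}

For any real $m$ and $g$, write
\begin{equation}
\begin{gathered}
  \alpha=\tfrac12(m+g) \qquad \beta=\tfrac12(m-g) \qquad
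  \omega_{m,g}=y^{\alpha}(1+y)^{-\beta}=y^g(1+1/y)^{-\beta} \\
  L_{m,g}=\frac1{s^2}\left(\frac{d^2}{dx^2}-\alpha^2-mgy\right).
\end{gathered}
\end{equation}
Equation~(\ref{eq:S}) reads $L_{m,g}\psi=\lambda\psi$ for the unique pair with
\begin{equation}
  m+g=2\alpha \qquad mg=-K \qquad m>0>g. \label{eq:mg}
\end{equation}
We have $\omega_x=-(\alpha+gy)\omega$, and hence
$\omega_{xx}=[\alpha^2+mgy+g(g+1)s^2]\omega$. With a prime denoting $d/dy$, the
product rule gives
\begin{equation}
  \omega^{-1}L_{m,g}(\omega F)
  =s^2F''+[m+g+1+2(g+1)y]F'+g(g+1)F. \label{eq:F}
\end{equation}
For $F=\sum_p c_py^p$, this expression equals $\lambda F$ precisely when
\begin{equation}
  (p+1)(p+m+g+1)\,c_{p+1}=-(p+g+l)(p+g+1-l)\,c_p. \label{eq:rec}
\end{equation}
Thus, whenever $m+g>-1$, the equation $L_{m,g}\psi=\lambda\psi$ has
\emph{exactly one} solution for which $y^{-\alpha}\psi$ is analytic and equal
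to~1 at $y=0$. It extends to all $y>0$, and we denote it by
\begin{equation}
  j_{m,g}=\omega_{m,g}F_{m,g} \qquad
  F_{m,g}={}_2F_1(g+l,g+1-l;m+g+1;-y). \label{eq:j}
\end{equation}
As $L_{m,g}=L_{g,m}$, uniqueness implies $j_{m,g}=j_{g,m}$.

For the pair~(\ref{eq:mg}), every bound state is a multiple of $j_{m,g}$. If
$g=-l-n$ with $n$ a nonnegative integer, then $F=F_{m,g}$ is a polynomial of
degree $n$, and (\ref{eq:bc}) holds.

Conversely, assume~(\ref{eq:bc}), so that $y^{l+g}F$ is analytic at infinity.
Differentiating the right-hand side of~(\ref{eq:F}) gives the same expression
with $F'$ and $g+1$ in place of $F$ and $g$. Consequently the real function
$h=\omega_{m,g+p}F^{(p)}$ satisfies
\[
  h_{xx}=\left[(\alpha+p/2)^2+m(g+p)y+\lambda s^2\right]h.
\]
It tends to zero at both ends, being $O(y^{\alpha+p/2})$ at $y=0$ and
$O(y^{-l})$ at $y=\infty$. For an integer $p\ge-g$ the bracket is positive, so
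$h$ has neither a positive maximum nor a negative minimum. Hence $h=0$, and $F$
is a polynomial, say of degree $n$. Its growth requires $n+g+l\le0$, so that
$n+g+1-l<0$. Equation~(\ref{eq:rec}) with $p=n$ now forces $g=-l-n$.

The bound states are therefore exactly those with
\begin{equation}
  g=-l-n \qquad m=\frac{K}{n+l} \qquad n=0,1,\ldots \qquad n+l<\sqrt K
  \label{eq:quant}
\end{equation}
where the inequality, strict as in~\cite{dq}, expresses $\alpha>0$. If
$\alpha_n$ and $\beta_n=\alpha_n+n+l$ are the corresponding values of $\alpha$
and $\beta$, then
\begin{gather}
  E_n=D-\frac{a^2\hbar^2}{2\mu}\,\alpha_n^2 \qquad
  \alpha_n=\frac12\left(\frac{K}{n+l}-n-l\right) \label{eq:E} \\
  \Psi_n(r)=N_n\,y^{\alpha_n}(1+y)^{-\beta_n}\,
  {}_2F_1(-n,1-n-2l;2\alpha_n+1;-y). \label{eq:Psi}
\end{gather}
The positive constant for which $\int_0^\infty\Psi_n^2\,dr=1$ is
\begin{equation}
  N_n=\left(\frac{a(\alpha_n+n+l)\,\Gamma(2\alpha_n+n+1)\,
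  \Gamma(2\alpha_n+n+2l)}
  {n!\,(n+l)\,\Gamma(2\alpha_n)\,\Gamma(2\alpha_n+1)\,\Gamma(n+2l)}
  \right)^{1/2}. \label{eq:N}
\end{equation}
This value is derived in the appendix and is not used anywhere else.

\section{Connection with matrix multiplication on the hyperboloid}

Let $\xi$ and $\eta$ be real auxiliary variables, and let $P$ exchange them.
The generators of~\cite{dqs} can be written as
\begin{equation}
\begin{gathered}
  G_3=-i\partial_\eta \qquad
  G^{\pm}=e^{\pm i\eta}s\left[\pm\partial_y-\frac{M_3+G_3}{2y}
  +\frac{M_3-G_3}{2(1+y)}\right] \\
  M_3=-i\partial_\xi \qquad M^{\pm}=-PG^{\pm}P.
\end{gathered} \label{eq:gen}
\end{equation}
They are complex vector fields, and the complex conjugate of $G^+$ is $-G^-$.
We apply them to the entries of
\begin{equation}
  Z=\begin{pmatrix}u&\bar w\\ w&\bar u\end{pmatrix} \qquad
  u=\sqrt{1+y}\,e^{i(\eta-\xi)/2} \qquad w=\sqrt y\,e^{i(\eta+\xi)/2}.
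\end{equation}
This matrix lies on the hyperboloid $|u|^2-|w|^2=1$, that is, in $SU(1,1)$.

In $G^+$, the prefactor is $uw$, and the bracket multiplies $u$, $w$, $\bar u$,
$\bar w$ by $0$, $0$, $1/(1+y)$, $1/y$, respectively. So $G^+$ sends these four
entries to $0$, $0$, $w$, $u$. Conjugation gives the action of $G^-$, and that
of $M^\pm$ follows because $P$ fixes $w$ and exchanges $u$ with $\bar u$.
Writing $G_\pm=G^\pm$ and $M_\pm=M^\pm$, we obtain
\begin{equation}
  G_iZ=Z\tau_i \qquad M_iZ=-\tau_iZ \qquad i=+,-,3 \label{eq:Z}
\end{equation}
where
\[
  \tau_+=\begin{pmatrix}0&1\\0&0\end{pmatrix} \qquad
  \tau_-=\begin{pmatrix}0&0\\-1&0\end{pmatrix} \qquad
  \tau_3=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
It follows that
\[
  [G_i,G_j]Z=Z[\tau_i,\tau_j] \qquad [M_i,M_j]Z=-[\tau_i,\tau_j]Z \qquad
  [G_i,M_j]Z=0.
\]
A vector field is determined by its action on $Z$, since $y=w\bar w$,
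$e^{i\eta}=uw/s$ and $e^{i\xi}=\bar uw/s$. Hence the two triples commute with
each other, and each inherits the $su(1,1)$ relations
\begin{equation}
  [\tau_3,\tau_\pm]=\pm\tau_\pm \qquad [\tau_+,\tau_-]=-2\tau_3.
\end{equation}

Next, put
$\langle F\rangle_{m,g}=e^{i(m\xi+g\eta)}\omega_{m,g}(y)F(y)$. On such a
function, the bracket in~(\ref{eq:gen}) acts as
$\pm\partial_y-\omega'/\omega$. Since $\omega'/\omega=(\alpha+gy)/s^2$ and
$\omega_{m,g\pm1}=s^{\pm1}\omega_{m,g}$, we have
\begin{equation}
\begin{aligned}
  G^+\langle F\rangle_{m,g}&=\langle F'\rangle_{m,g+1} \\
  G^-\langle F\rangle_{m,g}&=-\langle s^2F'+(m+g+2gy)F\rangle_{m,g-1}.
\end{aligned} \label{eq:GF}
\end{equation}
Thus $G^+$ is the differentiation that produced the spectrum in section~2.
Composing these two formulas, we see that the Casimir operator
\begin{equation}
  \mathcal C=-G^+G^-+G_3^2-G_3=-G^-G^++G_3^2+G_3
\end{equation}
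acts on $F$ by the right-hand side of~(\ref{eq:F}). In other words,
\begin{equation}
  \mathcal C\left(e^{i(m\xi+g\eta)}\psi\right)
  =e^{i(m\xi+g\eta)}L_{m,g}\psi \label{eq:C}
\end{equation}
for all $m$, $g$ and $\psi$. The Casimir operator of the second triple is
$P\mathcal CP$, which equals $\mathcal C$ because $L_{m,g}=L_{g,m}$. The
Schr\"odinger equation therefore says that both Casimir operators have the
eigenvalue $\lambda=kb^2$. This proves~(ii).

Although we shall not need them, the two equations used in~\cite{dqs} are
recovered by setting $y=\sinh^2\theta$. Indeed,
\[
  4L_{m,g}=\frac{d^2}{d\theta^2}+2\coth2\theta\,\frac{d}{d\theta}
  -\frac{4\alpha^2}{\sinh^2\theta}+\frac{4\beta^2}{\cosh^2\theta}
\]
is, up to sign, the separated Laplace operator of the hyperboloid, and
$\chi=(\sinh2\theta)^{1/2}\psi$ obeys the P\"oschl--Teller equation
\[
  -\chi_{\theta\theta}+\left(\frac{4\alpha^2-1/4}{\sinh^2\theta}
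  -\frac{4\beta^2-1/4}{\cosh^2\theta}\right)\chi=-(2l-1)^2\chi.
\]

\section{Action of the symmetry algebra and satellite potentials}

Fix $l>1$, and let $J_{m,g}=e^{i(m\xi+g\eta)}j_{m,g}$. Suppose that $m+g>0$.
The operators $G^\pm$ commute with $\mathcal C$, and by~(\ref{eq:GF}) they
preserve the analyticity of $F$ at $y=0$. By the uniqueness established in
section~2, $G^\pm J_{m,g}$ is a multiple of $J_{m,g\pm1}$. To find the
multiple, set $y=0$ inside the angle brackets in~(\ref{eq:GF}), and take
$F'(0)=c_1$ from~(\ref{eq:rec}). The result is
\begin{equation}
  G^+J_{m,g}=-\frac{g(g+1)-\lambda}{m+g+1}\,J_{m,g+1} \qquad
  G^-J_{m,g}=-(m+g)\,J_{m,g-1}. \label{eq:GJ}
\end{equation}
Since $PJ_{m,g}=J_{g,m}$, we also have
\begin{equation}
  M^+J_{m,g}=\frac{m(m+1)-\lambda}{m+g+1}\,J_{m+1,g} \qquad
  M^-J_{m,g}=(m+g)\,J_{m-1,g}. \label{eq:MJ}
\end{equation}

Call $(m,g)$ \emph{admissible} if $m+g>0$ and $g=-l-n$ for some integer
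$n\ge0$. For such a pair $-mg>l^2>\lambda$, so the equations $kb^2=\lambda$ and
$kb(b+2)=-mg$ have exactly one positive solution, given by
\begin{equation}
  1+\frac2b=-\frac{mg}{\lambda} \qquad k=\frac{\lambda}{b^2}. \label{eq:bk}
\end{equation}
By~(\ref{eq:quant}), the admissible pairs are in one-to-one correspondence with
the bound states of all the dimensionless GMPs having $kb^2=\lambda$. It
remains to normalize these states.

We first use the measure $dy$. For admissible pairs, the integrals
$I_{m,g}=\int_0^\infty j_{m,g}^2\,dy$ are finite by~(\ref{eq:bc}). Multiply the
formula for $G^+J_{m,g}$ by $j_{m,g+1}$ and that for $G^-J_{m,g+1}$ by
$j_{m,g}$, drop the exponentials, and subtract. By~(\ref{eq:gen}) and
$s'/s=1/(2y)+1/(2+2y)$, the left-hand side is a total derivative:
\begin{equation}
  \left(s\,j_{m,g}\,j_{m,g+1}\right)'
  =(m+g+1)\,j_{m,g}^2-\frac{g(g+1)-\lambda}{m+g+1}\,j_{m,g+1}^2.
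  \label{eq:parts}
\end{equation}
This identity holds whenever $m+g>0$, and so it also holds with $m$ and $g$
exchanged. If both functions are bound states, the product in parentheses
vanishes at $y=0$ and is $O(y^{1-2l})$ at infinity. Integration then gives, for
neighbouring admissible pairs,
\begin{equation}
  \frac{I_{m,g}}{I_{m,g+1}}=\frac{g(g+1)-\lambda}{(m+g+1)^2} \qquad
  \frac{I_{m,g}}{I_{m+1,g}}=\frac{m(m+1)-\lambda}{(m+g+1)^2}. \label{eq:I}
\end{equation}
On the functions $U_{m,g}=I_{m,g}^{-1/2}J_{m,g}$, eqs.~(\ref{eq:GJ})
and~(\ref{eq:MJ}) therefore take the standard form
\begin{equation}
\begin{aligned}
  G^\pm U_{m,g}&=-\sqrt{g(g\pm1)-\lambda}\;U_{m,g\pm1} \\
  M^\pm U_{m,g}&=\sqrt{m(m\pm1)-\lambda}\;U_{m\pm1,g}.
\end{aligned} \label{eq:U}
\end{equation}

We now pass to the physical measure $dx$, for which we need only the ratio
\begin{equation}
  \rho_{m,g}=\int_0^\infty j_{m,g}^2\,dy\Big/\int_0^\infty j_{m,g}^2\,dx.
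  \label{eq:rhodef}
\end{equation}
This is the expectation value of $s^2$, the function that multiplies $\lambda$
in~(\ref{eq:S}), so the Hellmann--Feynman argument applies. Keep $K$ and $n$
fixed, and replace $l$ by a nearby $\tilde l$. The inequality
in~(\ref{eq:quant}) persists. Let $j$ and $\tilde\jmath$ be the two bound
states~(\ref{eq:j}). Their Wronskian in $x$ is $O(x^{l+\tilde l-1})$ at the
origin and exponentially small at infinity. Hence (\ref{eq:S}) yields
\begin{equation}
  (\tilde\lambda-\lambda)\int_0^\infty j\tilde\jmath\,dy
  =-(\tilde\alpha_n^2-\alpha_n^2)\int_0^\infty j\tilde\jmath\,dx.
\end{equation}
Divide by $\tilde l-l$ and let $\tilde l\to l$. The polynomial
in~(\ref{eq:Psi}) has degree $n$ and coefficients continuous in $l$, so that
$|\tilde\jmath|\le c\min(y^{\alpha_n/2},y^{-1})$ with $c$ independent of
$\tilde l$ near $l$. The square of this bound is integrable for both measures,
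and dominated convergence applies. Since $d\lambda/dl=2l-1$ and,
by~(\ref{eq:E}), $\partial\alpha_n/\partial l=-\beta_n/(n+l)$, we get
\begin{equation}
  \rho_{m,g}=\frac{2\alpha_n\beta_n}{(2l-1)(n+l)}
  =\frac{m^2-g^2}{2(2l-1)|g|}. \label{eq:rho}
\end{equation}

The extended normalized wave functions of~\cite{dqs} are
\begin{equation}
  \Phi_{m,g}=(2\pi)^{-1}e^{i(m\xi+g\eta)}a^{-1/2}\Psi_n
  =(2\pi)^{-1}\rho_{m,g}^{1/2}\,U_{m,g}.
\end{equation}
Their matrix elements are those of~(\ref{eq:U}) multiplied by
$(\rho_{\rm initial}/\rho_{\rm final})^{1/2}$. Using
$t(t\pm1)-\lambda=(t\pm l)(t\mp l\pm1)$, we conclude that
\begin{align}
  G^\pm\Phi_{m,g}&=-\left(\frac{(g\pm1)(m-g)(m+g)(g\pm l)(g\mp l\pm1)}
  {g\,(m-g\mp1)(m+g\pm1)}\right)^{1/2}\Phi_{m,g\pm1} \label{eq:Gfinal} \\
  M^\pm\Phi_{m,g}&=\left(\frac{(m-g)(m+g)(m\pm l)(m\mp l\pm1)}
  {(m-g\pm1)(m+g\pm1)}\right)^{1/2}\Phi_{m\pm1,g} \label{eq:Mfinal}
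\end{align}
whenever both pairs are admissible, while $G_3$ and $M_3$ have the eigenvalues
$g$ and $m$.

A step leaves the admissible set in just two cases, both covered by
eqs.~(\ref{eq:GJ}) and~(\ref{eq:MJ}). If $n=0$, then $G^+\Phi_{m,-l}=0$. If
$m+g\le1$, then $G^-$ and $M^-$ produce solutions that behave like
$y^{(m+g-1)/2}$ at $y=0$ and cannot be normalized in $x$. This completes the
proof of~(iii).

Finally, eq.~(\ref{eq:bk}) shows that $1+2/b$ is proportional to $mg$. The
image of a bound state therefore has the parameters
\begin{equation}
\begin{aligned}
  G^\pm:&\qquad n_\pm=n\mp1 &\qquad b_\pm&=\frac{2gb}{2g\pm(b+2)} \\
  M^\pm:&\qquad n_\pm=n &\qquad b_\pm&=\frac{2\lambda b}{2\lambda\mp gb}
\end{aligned} \label{eq:sat}
\end{equation}
with $k_\pm b_\pm^2=kb^2$ in each case, so that $Db^2/a^2$ is conserved. The
same equation gives
\begin{equation}
  \epsilon=k-\alpha^2=\frac{(m^2-\lambda)(g^2-\lambda)}{4\lambda}.
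\end{equation}
As $m>|g|\ge l$, both factors are positive, and every step between bound states
changes $\epsilon$. We have thus proved~(iv).

\section{Concluding remarks}

Three calculations of~\cite{dqs,dq} have been avoided. The transfer of the
algebra from another potential and the verification of its commutators are
replaced by eq.~(\ref{eq:Z}). The hypergeometric identities for the four ladder
operators are replaced by setting $y=0$ in eq.~(\ref{eq:GF}). The determination
of the normalization coefficient, and of its ratios between satellites, is
replaced by eqs.~(\ref{eq:parts}) and~(\ref{eq:rho}). The non-unitarity noted
in those papers is measured exactly by $\rho_{m,g}$: the raising and lowering
matrices in~(\ref{eq:U}) are transposes of each other, and they cease to be so
after rescaling because $\rho_{m,g}$ changes at every step.

The representations are also easy to identify. For $m>l$, the functions
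$(G^-)^nJ_{m,-l}$, $n\ge0$, span a module of highest weight $-l$. It is
irreducible, since $G^+G^-$ has the nonzero eigenvalue $(n+1)(n+2l)$ on the
$n$th function. This is the negative discrete series of~\cite{dqs}, and its
bound states are the members with $n<m-l$.

The accompanying remark in~\cite{dqs}, that $m=l+v$ with $v$ a nonnegative
integer, needs a qualification. It fails for general parameters: $k=9/8$ and
$b=4/3$ give $l=2$, $K=5$, and a ground state with $m=5/2$. When $v=m-l$ is an
integer, eqs.~(\ref{eq:Z}) and~(\ref{eq:GJ}) show that the bound state is a
multiple of $(M^+)^v(G^-)^nu^{-2l}$. The function $(G^-)^nu^{-2l}$ has $M_3=l$
and is annihilated by $M^-$, so the state then does belong to the positive
discrete series. Statements (i)--(iv) require no such integrality.

\section*{Appendix. Closed form of the normalization coefficient}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

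Here we deduce eq.~(\ref{eq:N}) from section~4. Let $(m,-l-n)$ be admissible
and write $\alpha=\alpha_n$, so that $m-l=2\alpha+n$. Since $F_{m,-l}=1$, the
integral at the top of the ladder is Euler's beta integral,
\begin{equation}
  I_{m,-l}=\int_0^\infty y^{m-l}(1+y)^{-m-l}\,dy
  =\frac{\Gamma(2\alpha+n+1)\,\Gamma(2l-1)}{\Gamma(2\alpha+n+2l)}.
\end{equation}
Applying the first relation in~(\ref{eq:I}) with $g=-l-p$ for $p=1,\ldots,n$,
we find
\begin{equation}
\begin{aligned}
  I_{m,-l-n}&=I_{m,-l}\prod_{p=1}^n\frac{p\,(p+2l-1)}{(2\alpha+n+1-p)^2} \\
  &=\frac{n!\,\Gamma(n+2l)\,\Gamma(2\alpha+1)^2}
  {(2l-1)\,\Gamma(2\alpha+n+1)\,\Gamma(2\alpha+n+2l)}.
\end{aligned}
\end{equation}
By~(\ref{eq:rhodef}), $N_n^2=a\,\rho_{m,-l-n}/I_{m,-l-n}$. Inserting
eq.~(\ref{eq:rho}) and using $\Gamma(2\alpha+1)=2\alpha\,\Gamma(2\alpha)$ gives
eq.~(\ref{eq:N}), which completes the proof of~(i).

\end{document}
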